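# Rank one, entropy and Kakutani equivalence under the Foreman–Weiss functor

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix integers $k_n,l_n\ge2$ with $\sum 1/l_n<\infty$. Foreman and Weiss [FW2] defined a functor $\mathcal F$ from odometer-based systems with coefficients $(k_n)$ to circular systems with coefficients $(k_n,l_n)$. Thouvenot asked whether $\mathcal F$ preserves the loosely Bernoulli (LB) property.

Two ergodic systems are *Kakutani equivalent* if they have isomorphic induced maps. A zero-entropy system is LB if and only if it is Kakutani equivalent to one, and hence every, odometer. Every rank-one system is LB [Fel, K, ORW]. All circular systems have zero entropy.

**Previous results.** The best results on this question that I know of are three constructions of Gerber and Kunde [GK1], each with growth conditions on $(l_n)$:

1. a zero-entropy LB system whose image is not LB;
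2. a zero-entropy non-LB system whose image is LB;
3. a positive-entropy LB system whose image is not LB.

They later showed that $\mathcal F$ preserves Kakutani inequivalence for certain pairs of systems built from trees [GK2].

**New results.** We strengthen all three statements of [GK1]. The systems in Theorems A and B are strongly uniform and uniquely readable, as in [GK1], and share one sequence $(k_n)$.

**Theorem A.** *There is a continuum of odometer-based systems of **rank one** such that, for every $(l_n)$, their images under $\mathcal F$ are not LB and are pairwise Kakutani inequivalent.*

**Theorem B.** *There is a continuum of zero-entropy, non-LB, pairwise Kakutani inequivalent odometer-based systems such that, for every $(l_n)$, all their images under $\mathcal F$ have **rank one**.*

**Theorem C.** *Fix any coefficients $(k_n,l_n)$. Let $\mathbb K,\mathbb K'$ be odometer-based systems with ergodic invariant measures. If $\mathcal F(\mathbb K)$ and $\mathcal F(\mathbb K')$ are Kakutani equivalent, then $\mathbb K$ and $\mathbb K'$ have the same entropy. If $\mathcal F(\mathbb K)$ is LB, then $\mathbb K$ has zero entropy.*

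Thus the conclusion of example 3 holds for *every* positive-entropy system, and example 2 has no positive-entropy analogue. The Kakutani class of $\mathcal F(\mathbb K)$ determines the exact entropy of $\mathbb K$, although entropy is not itself a Kakutani invariant.

The introduction of [FW2] announces that $\mathcal F$ preserves rank one, deferring the discussion to a later paper, and [GK1] repeats this. Theorem A disproves that assertion for rank one in its usual measure-theoretic sense. Theorem B disproves its converse.

**Sources of the methods.** Our constructions develop the shifting and cycling ideas of [GK1]. Random offsets go back to Ornstein [O], counting matchings of random words to Rothstein [Ro], and counting $\bar f$-classes to distinguish Kakutani classes to Ratner [Ra]. Lemma 6 is a marker and balancing device of the kind used in [FRW]. The circle coordinate in §7 is the Anosov–Katok coordinate of [FW1].

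Logarithms are to base 2.

## 2. Setting

### The functor

Let $V_0$ be a finite alphabet and $V_{n+1}\subset V_n^{k_n}$. Write $v=v[0]\cdots v[k_n-1]$ for $v\in V_{n+1}$. Elements of $V_n$ expand to *$n$-words* over $V_0$, of length $h_n=k_0\cdots k_{n-1}$.

We require *unique readability*: an $n$-word occurs in a concatenation of two $n$-words only as the first or second of them. The subshift $\mathbb K$ generated by these words is *odometer-based*. It is *strongly uniform* if each $(n+1)$-word contains each $n$-word exactly $k_n/|V_n|$ times. In that case it is uniquely ergodic and all $n$-words are equally likely.

Put $p_0=0$, $q_0=1$, $p_{n+1}=p_nk_nl_nq_n+1$ and $q_{n+1}=k_nl_nq_n^2$. Then $p_n,q_n$ are coprime. The circular words, of length $q_n$, are defined by $c_0(v)=v$ and
$$c_{n+1}(v)=\prod_{i=0}^{q_n-1}\prod_{j=0}^{k_n-1}\mathtt b^{\,q_n-d_i}\,c_n(v[j])^{l_n-1}\,\mathtt e^{\,d_i},\tag{1}$$
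where $\mathtt b,\mathtt e$ are spacers, $0\le d_i<q_n$ and $p_nd_i\equiv i\pmod{q_n}$. They generate $\mathcal F(\mathbb K)$.

We use the following basic facts from [FW1, FW2].

- Circular words are uniquely readable.
- An ergodic measure $\mu$ on $\mathbb K$ corresponds to an ergodic measure $\nu$ on $\mathcal F(\mathbb K)$.
- The set $X_n$ of points whose origin lies in a circular $n$-word has $\nu(X_n)=\prod_{i\ge n}(1-1/l_i)$.
- Conditionally on $X_n$, this word is $c_n(v)$ with probability $\mu_n(v)$, the $\mu$-probability that the origin lies in the $n$-word $v$.

### Tower systems

A *tower system* with parameters $(k_n,r_n,t_n)$ is an ergodic system $(X,\mu,T)$, together with finite sets $V_{n+1}\subset V_n^{k_n}$, such that:

- for each $n$, $X$ is partitioned into Rokhlin towers indexed by $V_n$, of common height $H_n$, with $H_0=1$;
- the tower $v\in V_{n+1}$ passes through the $n$-towers in the order $(v[0]^{r_n}\cdots v[k_n-1]^{r_n})^{t_n}$;
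- the partitions $P_n$ into levels of the $n$-towers generate the $\sigma$-algebra.

Orbits are cut into *$n$-blocks* labelled by $V_n$. An $(n+1)$-block consists of $t_n$ *periods of level $n+1$*. Each period consists of $k_n$ *runs* of $r_n$ blocks.

Let $w_n(x)$ be the label of the $n$-block of $x$, and let $j_n(x)\in[0,k_n)$ be the index of its run. Thus $w_n=w_{n+1}[j_n]$. Write $\mu_n$ for the distribution of $w_n$.

We need three examples.

- $\mathbb K$ is a tower system with $r_n=t_n=1$.
- The map $\widehat{\mathbb K}$ induced by $\mathcal F(\mathbb K)$ on $X_0$ is a tower system with $r_n=l_n-1$, $t_n=q_n$, and the same $\mu_n$. To see this, erase the spacers in (1).
- For any parameters, taking $|V_n|=1$ gives an odometer.

### Matchings

A *matching* between two orbit intervals is a set $M$ of pairs $(x,y)$ that is strictly increasing in both coordinates. It is a *$P$-matching* if the two points of each pair lie in the same atom of $P$. Suppose the intervals are cut into $u$ and $u'$ subintervals, called pieces.

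**(M1)** $M$ meets at most $u+u'$ pairs of pieces. The elements of $M$ in one pair of pieces are consecutive.

**(M2)** If all pieces have length at most $b$, then $M$ meets a strictly increasing chain of at least $|M|/(2b)$ pairs of pieces.

The first statement follows from monotonicity. For the second, choose pairs greedily: each choice excludes at most $2b$ elements of $M$.

### Kakutani equivalences

For Kakutani equivalent tower systems $X,X'$, let $\Phi:A\to A'$ be an isomorphism of induced maps. Put $\alpha=\mu(A)$ and $\alpha'=\mu'(A')$. For all $m$ and $\delta>0$ there are $m^*$ and $Z\subset X$, with $\mu(Z)<\delta$, such that:

**(K)** If $x,y\notin Z$ lie in one atom of $P_{m^*}$ and $y\in A$, then $x\in A$, and $\Phi x,\Phi y$ lie in one atom of $P'_m$.

Indeed, approximate the partition $\{X\setminus A\}\cup\Phi^{-1}(P_m'|_{A'})$ by one coarser than $P_{m^*}$.

We use the ergodic theorem for orbit intervals that contain the given point and have length tending to infinity.

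## 3. Proof of Theorem C

**Lemma 1.** *In a tower system, fix $m<n$, an integer $D\ge1$, $\varepsilon>0$ and $v\in V_n$. Let $\mathcal L(v)$ consist of those $w\in V_n$ for which some $P_m$-matching, from one period of $w$ to $D$ consecutive periods of $v$, meets all but at most a proportion $\varepsilon$ of the $m$-blocks of the former. Then*
$$\log|\mathcal L(v)|\le 1+30(D+1)\frac{h_n}{h_m}+3\varepsilon h_n\log|V_0|.$$

The bound does not depend on the repetition numbers $r_i,t_i$.

*Proof.* We may assume $\varepsilon<1/3$. Let $M$ be such a matching, with source period $Y$.

We sample one copy of everything that is repeated. Select $Y$. For $i=n-1,\dots,m$, select one $i$-block uniformly in each run of each selected period of level $i+1$. If $i>m$, also select one period uniformly in each selected $i$-block.

There are $h_n/h_i$ selected $i$-blocks, one for each *$i$-address* $(j_i,\dots,j_{n-1})$. All periods of a given level in $Y$ are equally likely to be selected, as are all $m$-blocks.

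Let $M'\subset M$ consist of the pairs whose first point lies in a selected $m$-block. For $m<i\le n$, let $e_i$ be the number of pairs of level-$i$ periods met by $M'$. If $Y$ contains $u$ such periods, then $M$ meets at most $(D+1)u$ pairs, by (M1). Each source period is selected with probability $h_n/(h_iu)$. Hence $\mathbb E e_i\le(D+1)h_n/h_i$, and
$$N_1:=5\sum_{i=m+1}^n k_{i-1}e_i\quad\text{satisfies}\quad \mathbb EN_1\le10(D+1)h_n/h_m.$$
The number $N_2$ of selected $m$-blocks missed by $M$ has expectation at most $\varepsilon h_n/h_m$. By Markov's inequality we can fix a selection with
$$N_1\le30(D+1)h_n/h_m,\qquad N_2\le3\varepsilon h_n/h_m.$$

Let $E_i$ be the set of pairs of $i$-addresses that occur in $M'$. The set $E_n$ is a single point. We encode $E_{i-1}$, given $E_i$, as follows.

Put $k=k_{i-1}$. Each of the $e_i$ pairs of periods contributes a weakly increasing set of digit pairs $(j_{i-1}(x),j_{i-1}(y))$. This is a subset of a monotone lattice path in a $k\times k$ grid, so $4k$ bits describe it. Go through $E_i$ lexicographically and list the subsets belonging to each element. Add one bit to each subset to say whether it is the last for that element. This takes at most $5ke_i$ bits.

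So $E_m$ is described by a binary string of length at most $N_1$. Since $M'$ is a $P_m$-matching, $E_m$ and $v$ determine the $m$-word of $w$ at all but $N_2$ addresses. They also determine which addresses are missing. These can be filled in at most $|V_0|^{h_mN_2}$ ways. ∎

Say that a tower system has *rate* $\eta$ if $-h_n^{-1}\log\mu_n(w_n(x))\to\eta$ in probability.

**Proposition 2.** *Let $X,X'$ be Kakutani equivalent tower systems with the same parameters, with $t_n\to\infty$, and with rates $\eta,\eta'$. Then $\eta=\eta'$.*

*Proof.* Fix integers $C>1/\alpha$ and $C'>(C+1)/\alpha'$, and put $D=2C'+1$. Let $\varepsilon>0$. Take any $m$ so large that the set $E\subset X'$ of points whose $m$-block misses $A'$ has measure less than $\varepsilon$. Apply (K) with $\delta=\varepsilon/(4(C+1)H_m)$.

For $n>\max(m,m^*)$, let $\Pi=H_n/t_{n-1}$ be the length of a level-$n$ period. Call $x\in A$ *good* if:

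1. the orbit interval of radius $(C+1)\Pi$ about $x$ lies in one $n$-block and contains at most $\varepsilon\Pi/(2H_m)$ points of $Z$;
2. in each time direction, $x$ returns to $A$ at least $\Pi$ times within time $C\Pi$;
3. the interval of radius $C'\Pi$ about $\Phi x$ lies in one $n$-block and contains at least $(C+1)\Pi$ points of $A'$ on each side of $\Phi x$;
4. the interval of radius $\Pi$ about $\Phi x$ contains at most $2\varepsilon\Pi$ points of $E$.

Since $\Pi\to\infty$ and $\Pi/H_n\to0$, the measure of the good set tends to $\alpha$.

Let $x,y$ be good with $w_n(x)=w_n(y)$. The $P_{m^*}$-name of an $n$-block has period $\Pi$. So for some $0\le s<\Pi$, the points $T^iy$ and $T^{i+s}x$ lie in one atom of $P_{m^*}$ for all $|i|\le C\Pi$. Discard the at most $\varepsilon\Pi/H_m$ values of $i$ for which either point is in $Z$. By (K), applying $\Phi$ to the remaining pairs with $T^iy\in A$ gives a $P'_m$-matching. Restrict it to the level-$n$ period containing $\Phi y$.

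By condition 2, every point of $A'$ in this period has the form $\Phi T^iy$ with $|i|\le C\Pi$. By condition 4, the matching therefore meets all but at most a proportion $3\varepsilon$ of the $m$-blocks of the period. By condition 3, all partners lie in $D$ consecutive periods of the block of $\Phi x$. Hence
$$w'_n(\Phi y)\in\mathcal L(w'_n(\Phi x)),$$
with $3\varepsilon$ in place of $\varepsilon$ in Lemma 1.

Some set of at most $2^{(\eta+\varepsilon)h_n}$ towers of $X$ has total measure $1-o(1)$. Choose a good $x$ in each of them that contains one. The union of the corresponding lists has $\mu'_n$-measure at least $\alpha'-o(1)$. It must therefore have at least $2^{(\eta'-o(1))h_n}$ elements. Lemma 1 gives
$$\eta'\le\eta+\varepsilon+30(D+1)/h_m+9\varepsilon\log|V_0'|.$$
Let $m\to\infty$ and then $\varepsilon\to0$. By symmetry, $\eta=\eta'$. ∎

*Proof of Theorem C.* In $\mathbb K$, unique readability gives $\mu_n(v)=h_n\mu([v])$, where $[v]$ is the cylinder set.

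Given $\varepsilon>0$, choose a bounded number of fixed intervals, of lengths $\lfloor(1-\varepsilon)h_n\rfloor$ and $\lceil(1+\varepsilon)h_n\rceil$, such that the $n$-block of the origin always contains one of the former and is contained in one of the latter. The Shannon–McMillan theorem for these intervals shows that the rate of $\mathbb K$ equals its entropy.

The system $\widehat{\mathbb K}$ has the same rate, and it has $t_n=q_n\to\infty$. Proposition 2 gives the first assertion. For the second, compare $\widehat{\mathbb K}$ with the odometer with the same parameters, whose rate is $0$. ∎

## 4. A criterion for inequivalence

Suppose each $V_n$ carries a reflexive relation, called *closeness*. Put
$$\kappa_n=\max_v\mu_n\{v':(v,v')\text{ is close}\}.$$
Call the tower system *separated* if there are $\delta_m\to0$ with the following property. If $n>m$ and $(v,v')$ is not close, then every $P_m$-matching between $n$-blocks labelled $v,v'$ has at most $\delta_mH_n$ pairs.

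**Lemma 3.** *Let $X,X'$ be Kakutani equivalent tower systems with the same heights, and let $X'$ be separated. Then $\liminf|V_n|\kappa_n'>0$. In particular, a separated zero-entropy system with $\kappa_n\to0$ is not LB.*

*Proof.* Fix an integer $C>1/\alpha'$, and then $m$ with $\delta'_m<\alpha/(2(2C+1)^2)$. Apply (K) with $\delta=\alpha/8$.

For $n>\max(m,m^*)$, call $x\in A$ good if:

- its $n$-block contains at least $3\alpha H_n/4$ points of $A$ and at most $\alpha H_n/8$ points of $Z$;
- in each time direction, $\Phi x$ returns to $A'$ at least $H_n$ times within time $CH_n$.

The measure of the good set tends to $\alpha$. So for large $n$, the set $G$ of good points in some $n$-tower has $\mu(G)\ge\alpha/(2|V_n|)$.

For $x,y\in G$, pair corresponding positions of their $n$-blocks and apply (K). We get a $P'_m$-matching of size at least $\alpha H_n/2$ between the intervals of radius $CH_n$ about $\Phi x$ and $\Phi y$. Each interval meets $2C+1$ blocks of level $n$. By the choice of $m$, the pair
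$$\bigl(w'_n(T'^{\,iH_n}\Phi x),\ w'_n(T'^{\,i'H_n}\Phi y)\bigr)$$
is close for some $|i|,|i'|\le C$. Fixing $x$ and varying $y$ gives
$$\alpha'/(2|V_n|)\le\mu'(\Phi G)\le(2C+1)^2\kappa'_n.$$
For the last assertion, take $X$ to be the odometer. ∎

Now suppose also that we have functions $z_n$ that are constant on the atoms of $P_n$. Call $(x,y)$ *$n$-aligned* if $z_n(x)=z_n(y)$. Call it *$n$-tight* if, in addition, $(w_n(x),w_n(y))$ is close.

**Lemma 4.** *The system is separated if there are summable $\varepsilon_n$ such that:*

**(a)** *a matching between two $n$-blocks whose labels are not close has at most $\varepsilon_nH_n$ pairs that are $n$-aligned;*

**(b)** *a matching between any two $(n+1)$-blocks has at most $\varepsilon_nH_{n+1}$ pairs that are $n$-tight but not $(n+1)$-aligned.*

*Proof.* Consider a $P_m$-matching between $N$-blocks whose labels are not close. All its pairs are $m$-tight and none is $N$-tight. So each pair is $n$-tight but not $(n+1)$-tight for some $m\le n<N$.

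By (a) and (b), a pair of $(n+1)$-blocks contains at most $(\varepsilon_n+\varepsilon_{n+1})H_{n+1}$ such pairs. By (M1), the matching meets at most $2H_N/H_{n+1}$ pairs of $(n+1)$-blocks. Thus we can take $\delta_m=4\sum_{n\ge m}\varepsilon_n$. ∎

## 5. Choosing the words

**Lemma 5.** *Let $G$ be a finite abelian group, $0<\beta\le1$, and $\Lambda\subset G$ with $|\Lambda|\le\beta|G|$. For all large $J$ and all $B\le J^5$ there is $\varphi:[0,B)\to G$ with the following properties. For all $g\in G$ and all intervals $I,I'\subset[0,B)$ of length at most $J$:*

**(i)** $\bigl|\#\{\sigma\in I:\varphi(\sigma)=g\}-|I|/|G|\bigr|\le J^{2/3}$;

**(ii)** *every strictly increasing chain of pairs $(\sigma,\sigma')\in I\times I'$ satisfying*
$$\sigma\ne\sigma',\qquad g+\varphi(\sigma)-\varphi(\sigma')\in\Lambda\tag{2}$$
*has fewer than $4\sqrt\beta J$ elements.*

*Proof.* Choose the values of $\varphi$ independently and uniformly, and fix $I,I',g$. By Hoeffding's inequality, (i) fails with probability at most $2\exp(-2J^{1/3})$.

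A strictly increasing chain off the diagonal is an increasing partial map without fixed points. Such a map has no cycles, so the edges $\{\sigma,\sigma'\}$ form disjoint paths. The differences $\varphi(\sigma)-\varphi(\sigma')$ along the chain are therefore independent and uniform. With $t=\lceil4\sqrt\beta J\rceil$, (ii) fails with probability at most
$$\binom Jt^2\beta^t\le(e^2/16)^t\le2^{-t}.$$
The number of triples $(I,I',g)$ is polynomial in $J$, so a union bound finishes the proof. ∎

We use (ii) in the following form.

**(★)** *Suppose each period of two $(n+1)$-blocks is cut into pieces, each at most $1/J$ of its length. Suppose the indices $\sigma$ of the pieces in a period run successively through at most two increasing intervals in $[0,B)$, each of length at most $J$. Then, for fixed $g$, a matching between the blocks has at most $64\sqrt\beta H_{n+1}$ pairs whose indices satisfy (2).*

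Indeed, within one pair of periods, a chain of pairs of pieces splits into at most four chains as in (ii). By (M2), that pair of periods contributes at most $32\sqrt\beta H_{n+1}/t_n$ pairs. By (M1), at most $2t_n$ pairs of periods are met.

**Lemma 6.** *Let $|V|\ge2$ be a power of $2$, and let $\eta>0$. The following holds for all sufficiently large powers $k$ of $4$. Suppose we are given at most $k^5$ strings in $V^k$, in each of which every letter occurs $k/|V|$ times up to an error of $10k^{2/3}$. Then, by changing at most $\eta k$ letters of each string, we can make the strings distinct and uniquely readable over $V$, with every letter occurring exactly $k/|V|$ times in each.*

*Proof.* Call two of the letters $0$ and $1$. Put $g=\sqrt k$, and cut each string into $g$ parts of length $g$. Overwrite the first part with $0^g$. Overwrite the second with $1u1$, where $u\in\{0,1\}^{g-2}$ identifies the string. Make the last letter of every other part $1$. This reserves at most $3g\le k/|V|$ positions.

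Any overrepresented letter has an unreserved occurrence. Replace that occurrence by an underrepresented letter, and repeat until the counts are equal. In total, at most $6g+10|V|k^{2/3}\le\eta k$ letters change.

In a concatenation of two resulting strings, $0^g$ occurs only at their beginnings. This gives unique readability. ∎

### The common scheme

Put $m_n=\lfloor n/2\rfloor$ and $\beta_n=e^{-n/16}$. By Hoeffding's inequality,
$$\Pr\bigl(\mathrm{Bin}(n-m_n,\tfrac12)\le n/8\bigr)\le\beta_n.\tag{3}$$

Fix a continuum of sets $S$ of even nonnegative integers, each containing $0$, with pairwise infinite symmetric differences. For each $S$ we build one system in §6 and one in §7. Put $R_n=2h_n^3$ for $n\in S$. For $n\notin S$, put $R_n=2h_n$ in §6 and $R_n=1$ in §7.

In each construction the $n$-words are indexed by a group $V_n$, whose order is a power of $2$ between $2$ and $2h_n^4$. At stage $n$ we proceed as follows.

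1. Take $\varphi_n$ from Lemma 5, with $\beta=\beta_n$, $B=R_{n+1}J$, and $J=k_n/R_n$ in §6 or $J=k_n$ in §7.
2. Use $\varphi_n$ to define an *ideal string* $f_v\in V_n^{k_n}$ for each $v\in V_{n+1}$.
3. Apply Lemma 6 with $\eta=2^{-n}$ to obtain the actual strings $v[0]\cdots v[k_n-1]$.

The group $G$ and set $\Lambda$ used at stage $n$ will not depend on $k_n$. Also $B\le J^5$ and $|V_{n+1}|\le k_n^5$ once $k_n$ is large. Only finitely many cases arise at each stage, so one sufficiently large power $k_n$ of $4$ works for all $S$ and both constructions.

The resulting systems are strongly uniform. They are uniquely readable over $V_0$ by induction on $n$. No choice depends on $(l_n)$.

Call $x$ *unaltered at $n$* if $v[j]=f_v[j]$ for $v=w_{n+1}(x)$ and $j=j_n(x)$.

A system has *rank one* if every finite partition can be approximated arbitrarily well by unions of levels of a single Rokhlin tower (see [Fer]). So the following suffices for rank one.

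**(R)** There are increasing generating partitions $Q_m$ and, for infinitely many $n$, functions $\zeta_n$ that are constant on the levels of a Rokhlin tower whose measure tends to $1$. There are also $\eta_m\to0$ such that, for each $m$ and all large such $n$, the function $\zeta_n$ determines $Q_m$ off a set of measure at most $\eta_m$.

## 6. Proof of Theorem A

### Construction

The $n$-words will be, approximately, windows in one cyclic word of length $L_n=R_nh_n$. Put
$$V_n=h_{m_n}\mathbb Z/L_n\mathbb Z,\qquad G_n=h_{m_n}\mathbb Z/h_n\mathbb Z.$$
Represent $s\in G_n$ as $\sum_{m_n\le i<n}s_ih_i\in[0,h_n)$, with $0\le s_i<k_i$. Call $s_i$ *central* if $k_i/4\le s_i<3k_i/4$. Let $\Lambda_n\subset G_n$ consist of the elements with at most $n/8$ central digits. By (3), $|\Lambda_n|\le\beta_n|G_n|$.

Apply Lemma 5 to $G_n,\Lambda_n$ with $J=k_n/R_n$, so that $B=L_{n+1}/L_n$. Cut $\mathbb Z/L_{n+1}\mathbb Z=[0,L_{n+1})$ into $B$ *segments* of length $L_n$, and let $\sigma(z)=\lfloor z/L_n\rfloor$. Define
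$$\pi_n(z)=z+\varphi_n(\sigma(z))\bmod L_n,\qquad f_v[j]=\pi_n(v+jh_n)\in V_n.$$

The progression $v+jh_n$, $0\le j<k_n$, passes fully through $J-1$ or $J$ cyclically consecutive segments, and partly through at most two others. A full segment $\sigma$ contributes exactly once each letter congruent to $v+\varphi_n(\sigma)$ modulo $h_n$. A partial segment contributes each letter at most once. Since $J/|G_n|=k_n/|V_n|$, Lemma 5(i) gives the hypothesis of Lemma 6. This defines $\mathbb K_S$.

On both $\mathbb K_S$ and $\widehat{\mathbb K}_S$, put
$$a_n(x)=\sum_{i<n}j_i(x)h_i,\qquad z_n(x)=w_n(x)+a_n(x)\in\mathbb Z/L_n\mathbb Z.$$
Call $x$ *regular at $n$* if it is unaltered at $n$ and the interval $w_{n+1}(x)+j_n(x)h_n+[0,h_n)$ lies in one segment. In each $(n+1)$-block, the proportion of irregular points is at most $2^{-n}+1/R_n\le2^{1-n}$. At regular points,
$$z_n=\pi_n(z_{n+1}).\tag{4}$$

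### $\mathbb K_S$ has rank one

Let $\zeta_n=\pi_n\circ z_{n+1}$. Along an $(n+1)$-block of $\mathbb K_S$, the function $z_{n+1}$ increases by $1$ at each step. It passes through at least $J-1$ full segments. Since $0\le\varphi_n<h_n$, on each of these $\zeta_n$ takes the values $h_n,h_n+1,\dots,L_n-1$ consecutively. These stretches form a single Rokhlin tower, of measure at least $(1-1/J)(1-1/R_n)\to1$, and $\zeta_n$ is constant on its levels.

Let $m\le m_n$, and let $x$ be regular at $m,\dots,n$. By (4), $\zeta_n(x)=z_n(x)$, and this value determines $z_m(x)$. Since $h_m$ divides $w_n(x)$, it also determines $a_m(x)=z_n(x)\bmod h_m$. Hence it determines $w_m=z_m-a_m$, and so the atom of $P_m$.

The exceptional set has measure at most $\sum_{i\ge m}2^{1-i}$. Thus (R) holds.

### $\widehat{\mathbb K}_S$ is separated

Declare $(v,v')\in V_n^2$ close if $v-v'$ has a representative in $(-h_n,h_n)$ and its residue modulo $h_n$ lies in $\Lambda_n$. Then $\kappa_n\le2/R_n$. We check the conditions of Lemma 4.

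**Condition (b).** Let the $(n+1)$-blocks have labels $v,v'$. At most $2^{2-n}H_{n+1}$ pairs involve a point that is irregular at $n$. Consider an $n$-tight pair of regular points, and let $\sigma,\sigma'$ be the segments containing their $z_{n+1}$-values.

If $\sigma=\sigma'$, the pair is $(n+1)$-aligned by (4), since $\pi_n$ is injective on each segment. Otherwise closeness gives (2), with $g=v-v'\bmod h_n$.

Cut the periods of the first block according to $\sigma(v+j_nh_n)$, and similarly for the second. Each piece has at most $R_n=k_n/J$ runs. The indices in a period form a cyclic interval of length at most $J+1$. So (★) applies, and (b) holds with $2^{2-n}+64\sqrt{\beta_n}$, which is summable.

**Condition (a).** This is where the repetitions introduced by $\mathcal F$ matter. Let $M$ be a nonempty matching of $n$-aligned pairs between $n$-blocks whose labels $v,v'$ are not close.

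Alignment gives $v-v'\equiv a_n(y)-a_n(x)\pmod{L_n}$, so $v-v'$ has a representative in $(-h_n,h_n)$. Therefore $s=v-v'\bmod h_n$ has more than $n/8$ central digits. Every pair in $M$ satisfies $a_n(y)\equiv a_n(x)+s\pmod{h_n}$. In digits,
$$j_i(y)=j_i(x)+s_i+\chi_i-k_i\chi_{i+1}\qquad(i<n),$$
with carries $\chi_i=\chi_i(x,y)\in\{0,1\}$.

Let $I$ be the set of $i\le n-2$ for which $s_i$ is central, so $|I|\ge n/8-1$. For $i\in I$, we have
$$\chi_{i+1}\equiv j_{i+1}(y)-j_{i+1}(x)-s_{i+1}\pmod{k_{i+1}}.$$
So this carry depends only on the $(i+1)$-blocks containing $x$ and $y$. By (M1), it changes at most $2H_n/H_{i+1}$ times along $M$.

For each $i\in I$, delete the pairs whose first point lies in a level-$(i+1)$ period on which $\chi_{i+1}$ takes both values. Such a period has length $H_{i+1}/q_i$ and contains a change of the carry. So we delete at most $2H_n/q_i$ pairs for this $i$.

The value $\chi_{i+1}=0$ forces $j_i(x)<k_i-s_i$. The value $\chi_{i+1}=1$ forces $j_i(x)\ge k_i-s_i-1$. Since $s_i$ is central, either condition allows at most $3k_i/4$ values of $j_i(x)$. Thus, for $i\in I$, the remaining first points occupy at most three quarters of the runs of each level-$(i+1)$ period.

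Let $\Delta_i$ be their maximal density in an $i$-block. Then $\Delta_{i+1}\le\Delta_i$ always, and $\Delta_{i+1}\le\frac34\Delta_i$ for $i\in I$. Therefore
$$|M|/H_n\le(3/4)^{n/8-1}+\sum_{i\ge m_n}2/q_i.$$
This is summable in $n$, since $q_i\ge2^i$.

### Conclusion

Since $\kappa_n\to0$, Lemmas 3 and 4 show that $\widehat{\mathbb K}_S$, and hence $\mathcal F(\mathbb K_S)$, is not LB.

For distinct $S,S'$ we may assume that $S'\setminus S$ is infinite. Along that set,
$$|V_n|\kappa'_n\le2h_n^2\cdot h_n^{-3}\to0.$$
By Lemma 3, $\mathcal F(\mathbb K_S)$ and $\mathcal F(\mathbb K_{S'})$ are not Kakutani equivalent. ∎

## 7. Proof of Theorem B

### Construction

Let $\Gamma_n$ be the group of binary sequences $\gamma=(\gamma_i)$ supported in $[m_n,n)$, with addition modulo $2$. Write $\gamma^{<i}$ for $\gamma$ with all coordinates $\ge i$ set to zero. Put
$$V_n=\Gamma_n\times\mathbb Z/R_n\mathbb Z,\qquad\Lambda_n=\{(\gamma,0):\gamma\text{ has at most }n/8\text{ ones}\}.$$
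By (3), $|\Lambda_n|/|V_n|\le\beta_n/R_n$.

Apply Lemma 5 to $V_n,\Lambda_n$ with $J=k_n$. For $v=(\gamma,u)\in V_{n+1}$ with $0\le u<R_{n+1}$, define
$$\sigma_v(j)=uk_n+\bigl((j+\gamma_nk_n/2)\bmod k_n\bigr),\qquad f_v[j]=(\gamma^{<n},0)+\varphi_n(\sigma_v(j)).\tag{5}$$
The values $\sigma_v(j)$ fill an interval of length $k_n$, so Lemma 5(i) gives the hypothesis of Lemma 6. This defines $\mathbb M_S$. It has zero entropy, since $h_n^{-1}\log|V_n|\to0$.

### $\mathbb M_S$ is separated

Declare $(v,v')$ close if $v-v'\in\Lambda_n$. Then $\kappa_n\le\beta_n/R_n$. If $w_n(x)=(\gamma,u)$, put
$$z_n(x)=\Bigl(u,\ \bigl((j_i(x)+\gamma_ik_i/2)\bmod k_i\bigr)_{i<n}\Bigr).$$

**Condition (a).** Suppose the labels $(\gamma,u),(\gamma',u')$ are not close and an aligned pair exists. Then $u=u'$, so $\gamma_i\ne\gamma_i'$ for more than $n/8$ indices $i$.

In $\mathbb M_S$ there are no repetitions, so the digits $j_{i+1},\dots,j_{n-1}$ determine an $(i+1)$-block inside a given $n$-block. Hence the aligned partners of the points of one $(i+1)$-block all lie in one $(i+1)$-block. If $\gamma_i\ne\gamma'_i$, alignment exchanges the two halves of these blocks. By monotonicity, a matching of aligned pairs can use only one half of the source block.

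The maximal density of matched points therefore halves at each such level. So (a) holds with $2^{-n/8}$.

**Condition (b).** Let the $(n+1)$-blocks have labels $v=(\gamma,u)$ and $v'=(\gamma',u')$. At most $2^{1-n}H_{n+1}$ pairs involve a point that is altered at $n$. For an $n$-tight pair of unaltered points, put $\sigma=\sigma_v(j_n(x))$ and $\sigma'=\sigma_{v'}(j_n(y))$.

Suppose $\sigma=\sigma'$. Then $u=u'$, and the digits of index $n$ in $z_{n+1}(x)$ and $z_{n+1}(y)$ agree. Also $w_n(x)-w_n(y)=((\gamma-\gamma')^{<n},0)$, so $n$-alignment shows that the lower digits agree. The pair is thus $(n+1)$-aligned.

If $\sigma\ne\sigma'$, then (2) holds with $g=((\gamma-\gamma')^{<n},0)$. Apply (★), with the runs as pieces. This proves (b) with $2^{1-n}+64\sqrt{\beta_n}$.

By Lemmas 3 and 4, $\mathbb M_S$ is not LB. If $S'\setminus S$ is infinite, then along it $|V_n|\kappa'_n\le2^n/(2h_n^3)\to0$. So these systems are pairwise Kakutani inequivalent.

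### $\mathcal F(\mathbb M_S)$ has rank one

We now work in the circular system itself, spacers included. For $x\in X_n$, let $c_n(w_n(x))$ be the circular $n$-word containing the origin, and let $\rho_n(x)\in[0,q_n)$ be the position of the origin in it. Let $Q_m$ be the partition given by $(w_m,\rho_m)$ on $X_m$, with the complement of $X_m$ as one more atom. These partitions increase and generate.

**The circle coordinate.** Let $\theta_n\in[0,1)$ be the fractional part of $p_n\rho_n/q_n$. For $x\in X_n$, write
$$\rho_{n+1}=i\,k_nl_nq_n+j_nl_nq_n+\tau_n,\qquad 0\le j_n<k_n,\quad 0\le\tau_n<l_nq_n.$$
By (1), $\rho_n\equiv\rho_{n+1}+d_i\pmod{q_n}$, and so $p_n\rho_n\equiv p_n\rho_{n+1}+i\pmod{q_n}$. Since $p_{n+1}/q_{n+1}=p_n/q_n+1/q_{n+1}$, we obtain
$$\theta_{n+1}=\theta_n+\frac{j_n}{k_nq_n}+\frac{\tau_n}{q_{n+1}}.\tag{6}$$
This is an equality of real numbers, because the increment lies in $[0,1/q_n-1/q_{n+1}]$. In particular, $0\le\theta_n-\theta_i<1/q_i$ on $X_i$ for all $n\ge i$.

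**The tower.** Let $n$ be odd. Then $R_n=1$, so $w_n(x)=(\gamma,0)$. On $X_n$, define $\zeta_n\in[0,1)$ by
$$\zeta_n=\theta_n+\sum_{a<n}\frac{\gamma_a}{2q_a}\pmod 1.$$
This is a multiple of $1/q_n$, because $2q_a$ divides $q_{a+1}$.

Along each string $c_n(w)^{l_n-1}$ in (1), $\gamma$ is constant and $\zeta_n$ increases by $p_n/q_n$ modulo $1$ at each step. The string therefore contains at least $l_n-2$ disjoint stretches of length $q_n$ starting at $\zeta_n=0$. These stretches form a Rokhlin tower of measure at least $\nu(X_n)(l_n-2)/(l_n-1)\to1$, and $\zeta_n$ is constant on its levels.

**Recovering the position.** Fix $m<m_n$. Consider those $x\in X_m$ that, for all $m\le i<n$, are unaltered at $i$ and have $\tau_i\le l_iq_i-2$. The remaining points have measure at most
$$\eta_m=\sum_{i\ge m}\Bigl(\frac1{l_i}+2^{-i}+\frac1{l_iq_i}\Bigr),$$
and $\eta_m\to0$. For $m\le i<n$, equation (6) gives
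$$\zeta_n=\theta_i+\sum_{a\le i}\frac{\gamma_a}{2q_a}+\frac{j_i}{k_iq_i}+\epsilon_i\pmod1,\tag{7}$$
where
$$0\le\epsilon_i=\frac{\tau_i}{q_{i+1}}+(\theta_n-\theta_{i+1})+\sum_{a>i}\frac{\gamma_a}{2q_a}<\frac{\tau_i+2}{q_{i+1}}\le\frac1{k_iq_i}.$$

Multiply (7) by $q_i$. The term $\theta_i$ and the terms with $a<i$ become integers. Hence $\zeta_n$ determines
$$j_i^*:=(j_i+\gamma_ik_i/2)\bmod k_i=\lfloor k_i\{q_i\zeta_n\}\rfloor,$$
where braces denote the fractional part.

For $i=m$, the sum in (7) vanishes because $m<m_n$. Thus $\theta_m=\lfloor q_m\zeta_n\rfloor/q_m$, and $\zeta_n$ determines $\rho_m$.

**Recovering the word.** We claim that, for $m\le i\le n$,
$$w_i(x)=(\gamma^{<i},0)+\xi_i,$$
where $\xi_i\in V_i$ depends only on $\zeta_n(x)$. This holds for $i=n$ with $\xi_n=0$. If it holds for $i+1$ with $\xi_{i+1}=(\lambda,u)$, then (5) gives the claim for $i$ with
$$\xi_i=(\lambda^{<i},0)+\varphi_i\Bigl(uk_i+\bigl((j_i^*+\lambda_ik_i/2)\bmod k_i\bigr)\Bigr).$$

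Since $\gamma^{<m}=0$, we get $w_m(x)=\xi_m$. So $\zeta_n$ determines $Q_m$ off a set of measure at most $\eta_m$. By (R), $\mathcal F(\mathbb M_S)$ has rank one. ∎
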